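# Quantum simulation of complete Hubbard–Kanamori models with driven alkaline-earth atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-energy models of multi-orbital materials combine orbital-dependent hopping with the Kanamori interaction, in which Hund exchange and pair hopping have equal strength. A recent alkaline-earth architecture reproduces the band structure of the bilayer nickelate La₃Ni₂O₇. It has no pair hopping, however, and the atomic scattering lengths fix its ratio of exchange to direct repulsion. Here we remove both limitations by freezing the native spin exchange and letting the assignment of orbitals to clock states rotate in time. A plane-wave clock drive then converts density–density collisions into the complete Kanamori interaction. Its Hund ratio is tunable through the overlap of the two clock states, over $0.033\lesssim J_H/U<1/3$ in $^{87}$Sr. Shaking the lattice at the Rabi frequency produces the $d$-wave hybridization without a Rabi mask. Within a tight-binding description, we give closed-form controls whose period average is exactly the nickelate Hamiltonian, with spin symmetry intact at every instant, and we bound the error of local observables independently of system size. The construction extends to arbitrary real symmetric hopping matrices and to three orbitals, which covers the interactions of $t_{2g}$ Hund metals.

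## I. Introduction

In nickelates, ruthenates and iron-based superconductors, several $d$ orbitals lie at the Fermi level. The standard model of their local interaction is the Kanamori Hamiltonian [1]. Its Hund coupling $J_H$ sets both the spin exchange and the transfer of an electron pair between orbitals. A simulator of these materials should contain both processes and allow $J_H/U$ to be varied.

Ultracold atoms offer several routes to orbital physics. Structured lattices can encode the three-band Emery model [2]. Atoms in $p$ bands have exchange and pair hopping, but the orbital shapes fix their strength, with $J_H=U/3$ in a harmonic well [3]. The clock states of alkaline-earth atoms provide two orbitals with a native exchange [4]. Digital circuits can implement the Kanamori terms gate by gate [5], and site-resolved pulses can program tunneling while rescaling the Hubbard interaction as a whole [6].

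The closest work is that of Schlömer, Wang, Xing, Yelin and Sadeghpour [7]. They identify the two clock states of $^{87}$Sr with the two $e_g$ orbitals of La₃Ni₂O₇, and obtain the hopping from state-dependent lattices and a standing-wave "Rabi mask". Table I lists what that design leaves open.

**Table I.** Comparison of the two architectures.

| Requirement | Ref. [7] | This work |
|---|---|---|
| Pair hopping $J_{\rm ph}=J_{\rm ex}$ | $J_{\rm ph}=0$ | exact |
| $U_x=U_z$ and $V=U-2J_H$ | approximate | exact |
| Hund ratio | $J_{\rm ex}/V=0.43$, barring optical Feshbach tuning | $0.033\lesssim J_H/U<1/3$ |
| Spin SU(2) symmetry | restored on average by Raman pulses | holds at every instant |
| $d$-wave hybridization | Rabi mask aligned with the sites | plane wave and lattice shaking |
| Number of orbitals | two | two or three |

We propose to give up the fixed identification of a clock state with an orbital. If the orbital represented by the excited state rotates uniformly, the averaged interaction is invariant under real orbital rotations and takes the Kanamori form. A force synchronized with the rotation then selects which orbital tunnels along each bond.

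Several ingredients are known. Rabi dressing modifies interactions [8], and Goldman *et al.* obtained pair hopping by periodically rotating two bosonic modes [9]. Sums of density–density terms in rotated bases are used in quantum algorithms for chemistry [10]. A running clock wave gives state-dependent tunneling phases [11]. Shaking renormalizes tunneling [12], can make it spin dependent [13], and resonantly induces spin-flip tunneling of a spin-orbit-coupled atom [14]. Global rotations synchronized with bond-selective couplings have been proposed for Kitaev magnets [15]. Our contribution is a protocol that yields the full interaction and the full hopping structure of an itinerant multi-orbital model at the same time.

Section II defines the target and Sec. III states the result. Section IV derives it, extends it to three orbitals and discusses its accuracy. Section V concludes. All results are analytical, and we set $\hbar=1$.

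## II. Target Hamiltonian

### A. Single-particle terms

We use the four-band model of Refs. [7,16]. The sites $\mathbf r$ form a square bilayer, and $c_{\mathbf r\sigma}=(c_{\mathbf rx\sigma},c_{\mathbf rz\sigma})^T$ collects the orbitals $x=d_{x^2-y^2}$ and $z=d_{z^2}$. With Pauli matrices $\tau$ in orbital space,

$$
H_0=-\sum_{\mathbf r,\mu,\sigma}\big(c^\dagger_{\mathbf r+\hat\mu,\sigma}T_\mu c_{\mathbf r\sigma}+{\rm h.c.}\big)+\frac\Delta2\sum_{\mathbf r\sigma}c^\dagger_{\mathbf r\sigma}\tau_zc_{\mathbf r\sigma}, \tag{1}
$$

$$
T_{x,y}=\begin{pmatrix}t^{xx}_\parallel&\pm t^{xz}_\parallel\\ \pm t^{xz}_\parallel&t^{zz}_\parallel\end{pmatrix},\qquad
T_z=\begin{pmatrix}t^{xx}_\perp&0\\0&t^{zz}_\perp\end{pmatrix}. \tag{2}
$$

In eV, $(t^{xx}_\parallel,t^{zz}_\parallel,t^{xz}_\parallel)=(0.483,0.110,0.239)$, $(t^{xx}_\perp,t^{zz}_\perp)=(0.005,0.635)$ and $\Delta=0.367$. The simulator reproduces these up to one overall factor, so we quote its energies in the same units.

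### B. Interaction terms

On each site, the general two-orbital interaction considered in Ref. [7] is

$$
\begin{aligned}
H_{\rm int}={}&\sum_\alpha U_\alpha n_{\alpha\uparrow}n_{\alpha\downarrow}+Vn_xn_z+J_{\rm ex}\sum_{\sigma\sigma'}c^\dagger_{x\sigma}c^\dagger_{z\sigma'}c_{x\sigma'}c_{z\sigma}\\
&+J_{\rm ph}\big(c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}c_{z\downarrow}c_{z\uparrow}+{\rm h.c.}\big).
\end{aligned}\tag{3}
$$

The Kanamori form has $U_x=U_z=U$, $V=U-2J_H$ and $J_{\rm ex}=J_{\rm ph}=J_H$. For any number $M$ of orbitals it can be written as

$$
H_K=(U-3J_H)\binom n2+J_HQ, \tag{4}
$$

$$
Q=3\sum_\alpha n_{\alpha\uparrow}n_{\alpha\downarrow}+\sum_{\alpha\ne\beta}\big(n_{\alpha\uparrow}n_{\beta\downarrow}-c^\dagger_{\alpha\uparrow}c_{\alpha\downarrow}c^\dagger_{\beta\downarrow}c_{\beta\uparrow}+c^\dagger_{\alpha\uparrow}c^\dagger_{\alpha\downarrow}c_{\beta\downarrow}c_{\beta\uparrow}\big), \tag{5}
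$$

where $n$ is the site occupation. For $M=2$, two electrons have a spin triplet at $U-3J_H$, two singlets at $U-J_H$ and one singlet at $U+J_H$.

The constrained random phase approximation (cRPA) gives $(U_x,U_z,V,J_H)=(3.79,3.58,2.39,0.61)$ eV [17]. Our benchmark is the Kanamori model with $U=3.69$ eV and $J_H=0.61$ eV. Section IV F reproduces the four cRPA values themselves.

## III. Driven simulator architecture

We first summarize the result. The atoms occupy the clock states $g={}^1S_0$ and $e={}^3P_0$. The in-plane lattice is magic, with a state-independent tunneling $t_\parallel$. A vertical double well gives tunnelings $t^g_\perp>t^e_\perp$ and sets the overlap of the two states. A magnetic field freezes the spin exchange. This leaves the repulsions $U_{gg}$, $U_{ee}$ and an inter-state repulsion $V_c$, and we define $\bar U=(U_{gg}+U_{ee})/2$.

One running clock wave has Rabi frequency $\Omega$, detuning $\delta(t)$ and phase $q$ per site along both $x$ and $y$. A uniform potential gradient $\dot{\mathbf A}(t)$ shakes the lattice. With $\theta=\Omega t$, the controls are

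$$
A_x=K\cos(\theta-\varphi),\quad A_y=K\cos(\theta+\varphi),\quad A_z=K_z\sin\frac\theta2,\quad \delta=2\Delta\cos\theta. \tag{6}
$$

**Central result.** In the frame that follows the Rabi rotation, the period average of the lattice Hamiltonian is exactly $H_0+\sum_{\mathbf r}H_K$, with

$$
J_H=\frac{\bar U-V_c}{4},\qquad U=\frac{3\bar U+V_c}{4}, \tag{7}
$$

$$
T_{x,y}=t_\parallel\Big[\cos\tfrac q2\,\mathcal J_0(K)+\sin\tfrac q2\,\mathcal J_1(K)\,(\tau_z\cos\varphi\pm\tau_x\sin\varphi)\Big], \tag{8}
$$

$$
T_z=\frac{t^g_\perp+t^e_\perp}{2}\,\mathcal J_0(K_z)-\frac{t^g_\perp-t^e_\perp}{2}\,\mathcal J_2(K_z)\,\tau_z. \tag{9}
$$

Here $\mathcal J_n$ are Bessel functions. At any fixed time, local observables differ from those of the target by $O(1/\Omega)$, uniformly in system size.

Table II gives settings for La₃Ni₂O₇. The bare in-plane tunneling need only be 1.56 times $t^{xx}_\parallel$.

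**Table II.** Settings for the nickelate benchmark. Energies are in the eV units of the target.

| Target | Control | Setting |
|---|---|---|
| $t^{xx}_\parallel,\ t^{zz}_\parallel,\ t^{xz}_\parallel$ | in-plane depth, beam direction, shaking | $t_\parallel=0.752$, $q=0.600\pi$, $K=1.2$, $\varphi=52.0^\circ$ |
| $t^{xx}_\perp,\ t^{zz}_\perp$ | vertical barrier, vertical shaking | $t^g_\perp=2.00$, $K_z=1.835$ (for $t_\perp^e=0$) |
| $\Delta$ | detuning amplitude | $2\Delta=0.734$ |
| $U,\ J_H$ | confinement, $g$–$e$ overlap | $\bar U=4.30$, $V_c=1.86$ |

## IV. Implementation with alkaline-earth atoms

### A. Level scheme and lattice model

Collisions between the clock states have two channels, with on-site energies $U^\pm_{eg}$ [4]. They give a direct term $V_c=(U^+_{eg}+U^-_{eg})/2$ and an exchange $J_c=(U^+_{eg}-U^-_{eg})/2$. The exchange takes $|g\,m;\,e\,m'\rangle$ to $|g\,m';\,e\,m\rangle$, where $m,m'$ are nuclear spin projections.

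The exchange is an obstacle here. Appendix B shows that, if it is retained, no sequence of orbital rotations gives $J_{\rm ph}=J_{\rm ex}$ in $^{87}$Sr. We therefore choose four levels with four different projections:

$$
g{\uparrow}:\ m=\tfrac32,\qquad e{\uparrow}:\ m=\tfrac52,\qquad g{\downarrow}:\ m=-\tfrac52,\qquad e{\downarrow}:\ m=-\tfrac32. \tag{10}
$$

Every exchange process now leaves this set of levels. In a field $B$ it is detuned by a nonzero multiple of the differential Zeeman shift $\delta_B=2\pi\times108\ {\rm Hz}\times B/{\rm G}$ [18]. Such Zeeman suppression of exchange is well established [19].

The field also resolves the two $\sigma^+$ transitions $g\sigma\leftrightarrow e\sigma$. We drive each with its own frequency component of one beam, at equal Rabi frequency and detuning. For $\delta_B\gg\Omega,J_c$, the off-resonant terms enter only at order $(\Omega+J_c)^2/\delta_B$, and we drop them. With the lattice spacing as unit of length, the tight-binding Hamiltonian is

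$$
\begin{aligned}
H(t)={}&-\sum_{\mathbf r\mu\sigma}\sum_{\gamma=g,e}\big(t^\gamma_\mu\,a^\dagger_{\mathbf r+\hat\mu,\gamma\sigma}a_{\mathbf r\gamma\sigma}+{\rm h.c.}\big)+\sum_{\mathbf r}\big[\dot{\mathbf A}\cdot\mathbf r\,n_{\mathbf r}+\delta\,n_{\mathbf re}+H_{{\rm coll},\mathbf r}\big]\\
&+\frac\Omega2\sum_{\mathbf r\sigma}\big(ie^{i\mathbf q\cdot\mathbf r}a^\dagger_{\mathbf re\sigma}a_{\mathbf rg\sigma}+{\rm h.c.}\big),
\end{aligned}\tag{11}
$$

where $\mathbf q=(q,q,0)$ and

$$
H_{\rm coll}=U_{gg}\binom{n_g}2+U_{ee}\,n_{e\uparrow}n_{e\downarrow}+V_c\,n_en_g. \tag{12}
$$

If the gradient is generated by moving the lattice, the laser phase must follow that motion. Equation (11) is the model to which our exact statements refer. It commutes with global spin rotations at all times, so spin symmetry does not rely on averaging.

### B. Rotating orbital frame

The substitution

$$
a_{\mathbf re\sigma}=e^{i(\mathbf q/2-\mathbf A)\cdot\mathbf r}\,b_{\mathbf re\sigma},\qquad a_{\mathbf rg\sigma}=e^{i(-\mathbf q/2-\mathbf A)\cdot\mathbf r}\,b_{\mathbf rg\sigma} \tag{13}
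$$

removes the gradient and the laser phase. It multiplies the tunneling of $e$ by $e^{i(A_\mu-q_\mu/2)}$ and that of $g$ by $e^{i(A_\mu+q_\mu/2)}$.

The Rabi term alone generates $\dot b_e=\Omega b_g/2$ and $\dot b_g=-\Omega b_e/2$. It is therefore removed exactly by defining the material orbitals through

$$
b_{e\sigma}=\cos\tfrac\theta2\,c_{x\sigma}+\sin\tfrac\theta2\,c_{z\sigma},\qquad b_{g\sigma}=-\sin\tfrac\theta2\,c_{x\sigma}+\cos\tfrac\theta2\,c_{z\sigma}. \tag{14}
$$

The excited state represents the orbital $\mathbf u=(\cos\frac\theta2,\sin\frac\theta2)^T$, whose projector is

$$
\mathbf u\mathbf u^T=\tfrac12(1+\tau_\theta),\qquad \tau_\theta=\tau_z\cos\theta+\tau_x\sin\theta. \tag{15}
$$

In this frame the Hamiltonian has period $4\pi/\Omega$, and the size of its terms is independent of $\Omega$. Whenever $\theta$ is a multiple of $2\pi$, $e$ coincides with $x$ and $g$ with $z$. Imaging the clock states at these times measures the orbital occupations.

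### C. Hund exchange and pair hopping from the Rabi drive

We treat $M$ orbitals at once, with $b_{e\sigma}=\sum_\alpha u_\alpha c_{\alpha\sigma}$ for a real unit vector $\mathbf u$. Using $n=n_e+n_g$, Eq. (12) becomes

$$
H_{\rm coll}=U_{gg}\binom n2+(V_c-U_{gg})\,n_e(n-1)+\Lambda\,n_{e\uparrow}n_{e\downarrow},\qquad \Lambda=U_{gg}+U_{ee}-2V_c. \tag{16}
$$

Let $\mathbf u$ be uniformly distributed on the unit sphere, as it is for $M=2$ when $\theta=\Omega t$. Then

$$
\overline{u_\alpha u_\beta}=\frac{\delta_{\alpha\beta}}M,\qquad \overline{u_\alpha u_\beta u_\gamma u_\eta}=\frac{\delta_{\alpha\beta}\delta_{\gamma\eta}+\delta_{\alpha\eta}\delta_{\beta\gamma}+\delta_{\alpha\gamma}\delta_{\beta\eta}}{M(M+2)}. \tag{17}
$$

The first identity gives $\overline{n_e(n-1)}=(2/M)\binom n2$. The second gives

$$
M(M+2)\,\overline{n_{e\uparrow}n_{e\downarrow}}=n_\uparrow n_\downarrow+\sum_{\alpha\beta}c^\dagger_{\alpha\uparrow}c_{\beta\uparrow}c^\dagger_{\beta\downarrow}c_{\alpha\downarrow}+\sum_{\alpha\beta}c^\dagger_{\alpha\uparrow}c_{\beta\uparrow}c^\dagger_{\alpha\downarrow}c_{\beta\downarrow}=Q. \tag{18}
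$$

To see the last equality, note that each of the three terms contributes $n_{\alpha\uparrow}n_{\alpha\downarrow}$ for $\alpha=\beta$. For $\alpha\ne\beta$ they are the density, spin-flip and pair-hopping terms of Eq. (5), in that order. Hence $\overline{H_{\rm coll}}=H_K$ as an operator identity, valid at every occupation, with

$$
J_H=\frac{\Lambda}{M(M+2)},\qquad U-3J_H=U_{gg}+\frac2M(V_c-U_{gg}). \tag{19}
$$

For $M=2$ this is Eq. (7). The difference $U_{ee}-U_{gg}$ drops out, so the two native repulsions need not be matched. Appendix B shows that, for $\bar U\ge V_c$, no other single-atom control of the four levels yields a larger $J_H$.

The Hund ratio is set by $V_c/\bar U$. We use the scattering lengths $a_{gg}=96.2$, $a_{ee}=176$, $a^+_{eg}=169$ and $a^-_{eg}=68$, in Bohr radii [7,20]. Suppose the two Wannier functions have the same shape but are displaced vertically, with overlap

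$$
\rho=\frac{\int|W_g|^2|W_e|^2}{\int|W_g|^4}.
$$

Then $U_{gg}:U_{ee}:V_c=96.2:176:118.5\rho$, and

$$
\frac{J_H}U=\frac{272.2-237\rho}{816.6+237\rho}. \tag{20}
$$

This ratio rises from $0.033$ at $\rho=1$ toward $1/3$ as $\rho\to0$. The benchmark requires $\rho=0.50$.

For harmonic wells of oscillator length $\ell$ displaced by $d$, one has $\rho=e^{-d^2/2\ell^2}$, so $d=1.18\,\ell$. The Franck–Condon factor of the clock drive is then $\sqrt\rho\simeq0.7$. Placing the two $e$ wells symmetrically outside the $g$ wells keeps the layers equivalent and makes $t^e_\perp\ll t^g_\perp$.

### D. Hybridization from elliptical shaking

By Eqs. (13) and (15), the instantaneous in-plane hopping matrix is

$$
T_\mu(\theta)=t_\parallel\,e^{iA_\mu}\big(\cos\tfrac q2-i\sin\tfrac q2\;\tau_\theta\big). \tag{21}
$$

On $x$ bonds, put $\psi=\theta-\varphi$, so that $\tau_\theta=\tau_\varphi\cos\psi+\tau_{\varphi+\pi/2}\sin\psi$. The required averages are

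$$
\overline{e^{iK\cos\psi}}=\mathcal J_0(K),\qquad \overline{e^{iK\cos\psi}\cos\psi}=i\mathcal J_1(K),\qquad \overline{e^{iK\cos\psi}\sin\psi}=0. \tag{22}
$$

The factor $i$ from the resonance cancels the factor $-i$ from the photon momentum, leaving the real symmetric matrix of Eq. (8). On $y$ bonds $\varphi\to-\varphi$, which reverses the $\tau_x$ component only. The $d$-wave sign of the hybridization thus comes from the relative phase of the two shaking directions.

Matching Eq. (2) requires

$$
t_\parallel\cos\tfrac q2\,\mathcal J_0(K)=\frac{t^{xx}_\parallel+t^{zz}_\parallel}2,\qquad t_\parallel\sin\tfrac q2\,\mathcal J_1(K)\,e^{i\varphi}=\frac{t^{xx}_\parallel-t^{zz}_\parallel}2+it^{xz}_\parallel. \tag{23}
$$

The right-hand sides are $0.2965$ and $0.3032\,e^{i52.0^\circ}$. Taking $\mathcal J_0(1.2)=0.6711$ and $\mathcal J_1(1.2)=0.4983$ gives the first row of Table II.

The value of $q$ is not critical. The ratio $\mathcal J_1/\mathcal J_0$ takes all positive values below the first zero of $\mathcal J_0$, so Eq. (23) has a solution for every $0<q<\pi$. The lattice spacing is therefore not tied to the clock wavelength.

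### E. Interlayer hopping and crystal field

Let $t_\pm=(t^g_\perp\pm t^e_\perp)/2$. The instantaneous interlayer matrix is $e^{iA_z}(t_+-t_-\tau_\theta)$. Expanding

$$
e^{iK_z\sin(\theta/2)}=\sum_n\mathcal J_n(K_z)\,e^{in\theta/2}
$$

and using $\mathcal J_{-2}=\mathcal J_2$, the averages of $e^{iA_z}$ multiplied by $1$, $\cos\theta$ and $\sin\theta$ are $\mathcal J_0$, $\mathcal J_2$ and $0$. This proves Eq. (9).

The target requires $t_+\mathcal J_0(K_z)=0.320$ and $t_-\mathcal J_2(K_z)=0.315$. These equations can be solved for any ratio $0\le t^e_\perp/t^g_\perp<1$, because $\mathcal J_2/\mathcal J_0$ also takes all positive values. The ratio of the vertical tunnelings thus needs no tuning, which frees one parameter of the double well to set $\rho$.

When $t^e_\perp$ is negligible, a vertical component of $\mathbf q$ only shifts $A_z$ by a constant and can be gauged away. Tilting the beam then adjusts $q$.

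Finally, the detuning term has the orbital matrix $\Delta\cos\theta\,(1+\tau_\theta)$, whose average is $\Delta\tau_z/2$. This completes the derivation of Eqs. (7)–(9).

### F. Arbitrary hopping matrices and three orbitals

For $M$ orbitals we use one $e$ level and $M-1$ $g$ levels per spin, all with different projections. Each $g$ level is coupled to the $e$ level of its spin by a clock tone of wavevector $\mathbf q$ and adjustable real amplitude.

For $M=3$, take $e$ at $m=\pm\frac52$ and $g$ at $m=\pm\frac32,\pm\frac72$, with the sign labeling the spin. Four circularly polarized tones suffice. The ten nuclear states would accommodate $M=5$, but $M>3$ needs additional couplings between ground-state levels.

These drives can move $\mathbf u$ along any smooth path (Appendix A). On a bond $\mathbf d$, the instantaneous hopping matrix is

$$
e^{i\mathbf A\cdot\mathbf d}\big(\alpha_{\mathbf d}+\beta_{\mathbf d}\,\mathbf u\mathbf u^T\big),\qquad \alpha_{\mathbf d}=t^g_{\mathbf d}e^{i\mathbf q\cdot\mathbf d/2},\qquad \beta_{\mathbf d}=t^e_{\mathbf d}e^{-i\mathbf q\cdot\mathbf d/2}-\alpha_{\mathbf d}. \tag{24}
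$$

We assume $\beta_{\mathbf d}\ne0$ and $M\alpha_{\mathbf d}+\beta_{\mathbf d}\ne0$. In a magic lattice this holds whenever $t_{\mathbf d}\neq0$ and $\mathbf q\cdot\mathbf d$ is not a multiple of $\pi$.

Let the target have real symmetric hopping matrices $T_{\mathbf d}$, with traceless parts $T'_{\mathbf d}$, and a real symmetric traceless crystal field $\epsilon$. Define

$$
f_{\mathbf d}(\mathbf u)=\frac{{\rm tr}\,T_{\mathbf d}}{M\alpha_{\mathbf d}+\beta_{\mathbf d}}+\frac{M(M+2)}{2\beta_{\mathbf d}}\,\mathbf u^TT'_{\mathbf d}\mathbf u. \tag{25}
$$

**General result.** Suppose that the bonds are nearest-neighbor bonds along the lattice axes and $|f_{\mathbf d}(\mathbf u)|<1$ for all $\mathbf d$ and $\mathbf u$. Alternatively, allow any finite set of bond vectors with $\sum_{\mathbf d}|f_{\mathbf d}(\mathbf u)|<1/2$. Then smooth global controls exist for which the Hamiltonian in the orbital frame is periodic, with any prescribed period. Its average has exactly the hoppings $T_{\mathbf d}$, the crystal field $\epsilon$ and the Kanamori interaction of Eq. (19).

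Appendix A gives the proof. The condition on $f_{\mathbf d}$ can always be met by lowering the overall scale of the target, together with the collisional energies. The required factor does not depend on system size.

For $M=3$ and the Wannier functions of Sec. IV C, Eq. (19) gives

$$
\frac{J_H}U=\frac{272.2-237\rho}{1297.6+474\rho}, \tag{26}
$$

which ranges from $0.020$ to nearly $0.21$. The values $U=2.3$ eV and $J_H=0.4$ eV used for Sr₂RuO₄ [21] correspond to $\rho\simeq0.15$.

Departures from the Kanamori relations can also be programmed. For $M=2$, give $\theta$ the weight $p=1+2c_1\cos\theta+2c_2\cos2\theta>0$. Appendix A shows that the hopping and crystal field can be kept unchanged. Averaging Eq. (16), where terms odd in $\theta$ vanish, gives Eq. (3) with

$$
\begin{gathered}
J_{\rm ex}=J_{\rm ph}=J_H=\frac{\Lambda(1-c_2)}8,\qquad V=V_c+J_H,\\
U_{x,z}=\bar U-J_H\pm\frac{c_1}2(U_{ee}-U_{gg}).
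\end{gathered}\tag{27}
$$

All four cRPA values of Sec. II B follow from $\bar U=4.295$, $V_c=1.78$ (that is, $\rho=0.476$), $c_1=0.083$ and $c_2=0.030$.

### G. Accuracy and energy scales

Let $T_F$ be the period and let $w$ bound the norm of each local term in the orbital frame. Appendix C proves that, in $D$ dimensions, every local observable $O$ obeys

$$
\big|\langle O\rangle_{\rm driven}(t)-\langle O\rangle_{\rm target}(t)\big|\le C\,\|O\|\,wT_F\,(1+wt)^{2D+1}. \tag{28}
$$

The constant $C$ is independent of the initial state, the period and the system size. For the bilayer, $D=2$.

In a real lattice, $\Omega$ must also stay below the band gap. As an estimate, take the 813 nm magic lattice, with spacing 407 nm and recoil energy $E_R/h=3.47$ kHz. At depth $6E_R$, the Mathieu characteristic values give $t_\parallel\simeq0.051E_R$ and a gap of $2.9E_R\simeq h\times10$ kHz. Table II then corresponds to

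$$
t^{xx}_\parallel/h\simeq110\ {\rm Hz},\qquad J_H/h\simeq140\ {\rm Hz},\qquad U/h\simeq870\ {\rm Hz}.
$$

The hopping is comparable to the 50–100 Hz of Ref. [7]. In the harmonic approximation, this interaction strength needs a vertical trap frequency of about 12 kHz. A field of 500 G gives $\delta_B/2\pi=54$ kHz.

Both $\Omega$ and $\Omega/2$ must therefore fit into a window of about one decade, between 1 and 10 kHz. The bound (28) is asymptotic and gives no useful number in this window. Three further effects lie outside Eq. (11):

- **Higher bands.** The drives can excite them. We have not calculated the resulting heating rate.
- **Intersite clock coupling.** These small matrix elements are proportional to $\Omega$. They cancel in the average if $\theta$ is swept back and forth, which leaves Eqs. (7)–(9) unchanged but lengthens the period.
- **Inelastic collisions.** Two $e$ atoms on a site are lost at some rate $\Gamma$. By Eq. (18), the averaged loss operator for $M=2$ is $\Gamma Q/8$. The Hund triplets are not lost, while the three singlets decay at $\Gamma/4$, $\Gamma/4$ and $\Gamma/2$.

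## V. Conclusions

A rotating assignment of orbitals to clock states turns density–density collisions into the complete Kanamori interaction, and synchronized shaking supplies the orbital structure of the hopping. In the tight-binding model, one clock beam and sinusoidal controls give the full four-band Hamiltonian of La₃Ni₂O₇ as an exact period average. This includes pair hopping, spin symmetry and an adjustable Hund coupling. The same principle gives three-orbital models with arbitrary real symmetric hopping.

The price is that every term now relies on periodic driving, whereas Ref. [7] generates its hopping with static fields. We have also not carried out a Wannier calculation for a specific vertical superlattice, or treated the preparation of low-temperature states. A multi-band calculation is the next step needed to determine the accuracy and lifetime that an experiment could reach.

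## Appendix A: Construction of the control loop

**Frames.** Given a smooth path $\mathbf u(t)$, complete it to an orthonormal frame by solving

$$
\dot{\mathbf v}_j=-(\mathbf v_j\cdot\dot{\mathbf u})\,\mathbf u,\qquad j=1,\dots,M-1.
$$

Put $b_e=\mathbf u\cdot c$, $b_j=\mathbf v_j\cdot c$ and $\Omega_j=2\mathbf v_j\cdot\dot{\mathbf u}$. At fixed $c$,

$$
\dot b_e=\sum_j\frac{\Omega_j}2b_j,\qquad \dot b_j=-\frac{\Omega_j}2b_e. \tag{A1}
$$

This is the evolution generated by the available drive $\sum_j(\Omega_j/2)(ib_e^\dagger b_j+{\rm h.c.})$. Since $\sum_j\mathbf v_j\mathbf v_j^T=1-\mathbf u\mathbf u^T$, the remaining Hamiltonian depends only on $\mathbf u$, $\mathbf A$ and $\delta$.

**Averaging measure.** Choose the detuning

$$
\delta(\mathbf u)=\tfrac12M(M+2)\,\mathbf u^T\epsilon\,\mathbf u.
$$

For symmetric traceless $S$, Eq. (17) gives

$$
\overline{\mathbf u^TS\mathbf u}=0,\qquad \overline{(\mathbf u^TS\mathbf u)\,\mathbf u\mathbf u^T}=\frac{2S}{M(M+2)}. \tag{A2}
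$$

It follows that $\overline{\delta\,\mathbf u\mathbf u^T}=\epsilon$ and

$$
\overline{f_{\mathbf d}\,(\alpha_{\mathbf d}+\beta_{\mathbf d}\mathbf u\mathbf u^T)}={\rm tr}\,T_{\mathbf d}\,\frac{\alpha_{\mathbf d}+\beta_{\mathbf d}/M}{M\alpha_{\mathbf d}+\beta_{\mathbf d}}+T'_{\mathbf d}=T_{\mathbf d}. \tag{A3}
$$

We thus need a distribution of $\mathbf A$, at given $\mathbf u$, under which $e^{i\mathbf A\cdot\mathbf d}$ has mean $f_{\mathbf d}(\mathbf u)$. For nearest-neighbor bonds and for general bonds, respectively, take the densities

$$
\prod_\mu\frac{1-|f_\mu|^2}{|e^{iA_\mu}-f_\mu|^2},\qquad\qquad 1+2\,{\rm Re}\sum_{\mathbf d}f_{\mathbf d}\,e^{-i\mathbf A\cdot\mathbf d}, \tag{A4}
$$

relative to the uniform measure on the torus of phases. The sum contains one vector from each pair $\pm\mathbf d$. Both densities have the required means, and both are strictly positive under the stated conditions.

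The target is therefore the mean of the instantaneous Hamiltonian under a measure of full support on the connected space $X$ of pairs $(\mathbf u,\mathbf A)$. To give $\mathbf u$ a smooth positive weight $p(\mathbf u)$, replace $f_{\mathbf d}$ by $f_{\mathbf d}/p$ and $\delta$ by $\delta/p$, including in the positivity conditions. The single-particle averages are then unchanged.

**From a measure to a path.** This step is the standard loop lemma of convex integration [22]. Let $h(\xi)$ be the finite list of Hamiltonian coefficients at $\xi\in X$, and let $h_*$ be the target list.

The point $h_*$ lies in the relative interior of the convex hull of $h(X)$. Otherwise, some affine function would be nonnegative on $h(X)$, not identically zero there, and zero at $h_*$. Its mean under a measure of full support would be positive, which is a contradiction. Hence there are finitely many points $\xi_k$ whose images have a convex hull containing a neighborhood of $h_*$ in the affine hull of $h(X)$.

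Choose a smooth loop through all $\xi_k$, with $\mathbf A$ returning to its initial value and all time derivatives vanishing at each $\xi_k$. Let $h_{\rm loop}$ be the average of $h$ along it. For small $\eta>0$,

$$
\frac{h_*-\eta\,h_{\rm loop}}{1-\eta}=\sum_k\lambda_k\,h(\xi_k),\qquad\lambda_k\ge0,\quad\sum_k\lambda_k=1. \tag{A5}
$$

Traverse the loop in a time $\eta T_F$, and pause at each $\xi_k$ for a time $(1-\eta)\lambda_kT_F$. The controls are smooth and bounded, and the period average is exactly $h_*$.

## Appendix B: Limits of single-atom control

We work with two atoms on one site and $M=2$. The singlet

$$
|S\rangle=\tfrac1{\sqrt2}\big(c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}+c^\dagger_{z\uparrow}c^\dagger_{z\downarrow}\big)|0\rangle
$$

has a one-body density matrix proportional to the identity. After any single-atom unitary it therefore has $\langle n_e\rangle=\langle n_g\rangle$. Its $ee$ and $gg$ components have equal weight, which we write as $(1-\nu)/2$ with $0\le\nu\le1$.

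**Native exchange excludes the Kanamori form.** Suppose both clock states share the same two nuclear spin states, as in Ref. [7]. Allow arbitrary spin-independent orbital rotations and arbitrary time-dependent lattices.

Let $E_S$ be the expectation value of the interaction in $|S\rangle$, $E_T$ the triplet energy, and $\Sigma$ the trace over the three singlets. For Eq. (3),

$$
E_S=\tfrac12(U_x+U_z)+J_{\rm ph},\qquad E_T=V-J_{\rm ex},\qquad \Sigma=U_x+U_z+V+J_{\rm ex},
$$

so that

$$
J_{\rm ex}-J_{\rm ph}=\tfrac12(\Sigma-E_T)-E_S. \tag{B1}
$$

For the rotated native interaction, $\Sigma=2\bar U+U^+_{eg}$, $E_T=U^-_{eg}$ and $E_S=(1-\nu)\bar U+\nu U^+_{eg}$. Equation (B1) is linear in the interaction, so any average of the form (3) obeys

$$
J_{\rm ex}-J_{\rm ph}=\overline{(1-\nu)J_c+\nu(\bar U-V_c)}. \tag{B2}
$$

In $^{87}$Sr, $J_c=0.426\,V_c$. For any Wannier functions, the Cauchy–Schwarz inequality gives

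$$
\bar U\ge\sqrt{U_{gg}U_{ee}}\ge\frac{2\sqrt{a_{gg}a_{ee}}}{a^+_{eg}+a^-_{eg}}\,V_c>1.09\,V_c. \tag{B3}
$$

Thus $J_{\rm ex}-J_{\rm ph}\ge0.09\,\overline{V_c}$, which is positive whenever the clock states overlap.

**The uniform rotation is optimal.** Now start from Eq. (12) with $\bar U\ge V_c$. Allow any sequence of U(4) rotations of the four levels, including spin-dependent ones, and suppose that the average is $H_K$.

Each rotation preserves the trace over the six two-atom states, so

$$
6U-10J_H=2\bar U+4V_c.
$$

In each frame $|S\rangle$ has energy $(1-\nu)\bar U+\nu V_c\le\bar U$, so $U+J_H\le\bar U$. Therefore

$$
16J_H=6(U+J_H)-(6U-10J_H)\le4(\bar U-V_c). \tag{B4}
$$

Equation (7) attains this bound.

## Appendix C: Error of the period average

We use the standard integration-by-parts argument of averaging theory. Let $H(s)$ be the Hamiltonian in the orbital frame, $\bar H$ its period average and $\mathcal U(s)$ its propagator. The operator

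$$
G(s)=\int_0^s\big[H(s')-\bar H\big]\,ds'
$$

is periodic and is a sum of finite-range terms of norm at most $wT_F$. Define

$$
O_s=e^{i\bar H(t-s)}Oe^{-i\bar H(t-s)},\qquad F(s)=\mathcal U^\dagger(s)\big(O_s-i[G(s),O_s]\big)\,\mathcal U(s).
$$

On differentiation, the terms $\pm i[H-\bar H,O_s]$ cancel, leaving

$$
\dot F=\mathcal U^\dagger\big([H,[G,O_s]]-[G,[\bar H,O_s]]\big)\,\mathcal U. \tag{C1}
$$

Here $F(0)$ is $O$ evolved under the target. The operator $F(t)$ is $O$ evolved under the drive, up to a term of norm $\|[G(t),O]\|\le C\|O\|wT_F$.

We now use the Lieb–Robinson bound for even fermionic operators and bounded finite-range Hamiltonians [23]. It states that, for $0\le s\le t$, $O_s$ is within $C\|O\|e^{-k}$ of an even operator supported within distance $vwt+k$ of the support of $O$. The constants depend only on the local lattice structure and on that support. Taking successive differences gives $O_s=\sum_{k\ge0}O_s^{(k)}$, where $\|O_s^{(k)}\|\le C\|O\|e^{-k}$ and $O_s^{(k)}$ acts on at most $C(1+wt+k)^D$ sites.

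In Eq. (C1), each commutator with an extensive sum contributes at most a constant times this number of sites. Summing over $k$,

$$
\|\dot F\|\le C\|O\|\,w^2T_F\,(1+wt)^{2D}. \tag{C2}
$$

Integrating from $0$ to $t$ and adding the boundary term proves Eq. (28).
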